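\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\vv}{\mathsf v}
\newcommand{\vtot}{\mathsf v_{\mathrm{tot}}}
\newcommand{\Sing}{\mathsf{Sing}}

\title{Kronecker chains and the polynomiality problem for invariants of Lie algebra representations}
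\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To any finite-dimensional representation of a complex Lie algebra we attach, by a universal formula, algebraically independent polynomials whose degrees are its vertical Jordan--Kronecker indices. We prove that, in the absence of proper semi-invariants, the algebra of invariants is freely generated if and only if these particular polynomials are invariant, in which case they are its generators. As a consequence, for an arbitrary Lie algebra of matrices one can decide in randomized polynomial time whether the algebra of semi-invariants is free, and construct its generators if it is. Finally, for all representations of semisimple Lie algebras we obtain a necessary and sufficient numerical condition of Shephard--Todd type for freeness, which involves only the vertical indices and the behaviour of stabilizers in codimension at most two.
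\end{abstract}

\tableofcontents

\section{Introduction}

The question behind this paper is a classical one: when is the algebra of invariants of a linear action a polynomial algebra? For finite groups it is answered by the Chevalley--Shephard--Todd theorem. For connected groups there are classifications, notably for simple groups and for irreducible representations of semisimple groups \cite{KPV,Schwarz,Lit}, but a general criterion has been lacking (see the discussion in \cite{ESW}). For non-reductive Lie algebras, and in particular for Poisson semi-centres, the question is studied one family at a time (see, e.g., \cite{PPY,JS,FM}). A positive answer is usually obtained by first finding candidates for the generators, or a Weierstrass section. The general algorithms \cite{DK} compute the whole algebra of invariants, and in the non-reductive case they need not terminate.

A different point of view was proposed by Bolsinov, Izosimov and Kozlov \cite{BIK}, who extended the work \cite{BZ,Vor} on the coadjoint representation. For a representation $\rho:\g\to\gl(V)$ and $x\in V$, let $R_x:\g\to V$ be the operator $\xi\mapsto\rho(\xi)x$. The Kronecker normal form of a generic pencil $R_a+\lambda R_b$ provides integers $\vv_1\le\dots\le\vv_q$, the \emph{vertical indices} of $\rho$, where $q$ is the codimension of a generic orbit. These numbers bound the degrees of independent invariants from below. If $\rho$ has no proper semi-invariants, the algebra of invariants is free exactly when the bounds are attained. This tells us the degrees of free generators, but not whether such generators exist or how to find them. In the present paper we answer both questions.

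The construction goes as follows. Near a generic point $a$ there are always $q$ \emph{local} analytic invariants $F_1,\dots,F_q$. We expand $F_i$ at $a$ into homogeneous polynomials $F_{im}$ and keep those with $m\le\vv_i$. Through a second generic point $b$ we draw the submanifold on which all $F_{im}$ with $m<\vv_i$ are constant. The restriction of $F_{i\vv_i}$ to this submanifold extends uniquely to a local invariant at $b$, and we denote by $P_i$ the Taylor component of degree $\vv_i$ of this extension. The polynomials $P_1,\dots,P_q$ exist for every representation and are algebraically independent. Our main result says that no other candidates need ever be tried: \emph{the degree bounds are attained if and only if the $P_i$ are invariant}. Hence, in the absence of proper semi-invariants, the algebra of invariants is free if and only if the $P_i$ are invariant, and then they generate it (Theorem~\ref{T:main}). Neither reductivity nor finite generation is assumed.

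The $P_i$ may have exponentially many terms, but they are defined by two applications of the implicit function theorem and can be evaluated quickly. We deduce that \emph{polynomiality of the algebra of semi-invariants of an arbitrary representation is decidable in randomized polynomial time}, and that free generators, when they exist, can be constructed in polynomial time as straight-line programs (Theorem~\ref{T:alg}). This applies, for instance, to the Poisson semi-centre of any Lie algebra given by its structure constants. For semisimple $\g$ we also prove a criterion that requires no candidates at all: polynomiality is equivalent to one identity between quadratic forms, which relates the vertical indices to the stabilizers in codimension $\le2$ (Theorem~\ref{T:ST}). In the last section we show that the Jordan--Kronecker invariants alone cannot detect polynomiality, and that removing randomness from our algorithm would derandomize identity testing for symbolic determinants.

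One case is not covered. If $\rho$ has proper semi-invariants, we decide polynomiality of the algebra of all semi-invariants, but not of its subalgebra of invariants. Throughout, Lie algebras and representations are complex and finite-dimensional.

\section{Kronecker chains and semi-invariants}\label{S:prelim}

In this section we fix notation and collect the known facts that we need.

Let $n=\dim V$ and $S=\C[V]$. We write $\xi x$ for $\rho(\xi)x$. Let $r$ be the maximal rank of $R_x$ and $q=n-r$. A point $x$ is \emph{regular} if $R_x$ has rank $r$, and $\Sing$ is the set of all other points. A \emph{local invariant} at a regular point $a$ is a germ of a holomorphic function $F$ with $R_x^*\,dF(x)=0$. By the Frobenius theorem, every basis of $\Ker R_a^*$ consists of the differentials at $a$ of $q$ local invariants, and any other local invariant at $a$ is a function of these.

Let $a,b\in V$ with $a$ regular. The Kronecker normal form of the pencil $R_a+\lambda R_b$ has $q$ vertical blocks, whose heights $\vv_1\le\dots\le\vv_q$ are the vertical indices of the pencil (see \cite{Gant} and \cite[Section~2]{BIK}). We put $\vtot=\sum\vv_i$ and consider the equation
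\begin{equation}\label{eq:chain}
(R_a+\lambda R_b)^*u(\lambda)=0 .
\end{equation}

\begin{definition}
A \emph{system of Kronecker chains} for $(a,b)$ is a collection of solutions
\[
u_i(\lambda)=u_{i1}+\lambda u_{i2}+\dots+\lambda^{\vv_i-1}u_{i\vv_i},\qquad u_{im}\in V^*,\quad i=1,\dots,q,
\]
of \eqref{eq:chain} such that $u_{11},\dots,u_{q1}$ are linearly independent.
\end{definition}

\begin{proposition}\label{P:chains}
Systems of Kronecker chains exist, and each of them has the following properties.
\begin{enumerate}
\item The $\vtot$ covectors $u_{im}$ are linearly independent. Their span $K(a,b)$ does not depend on the system.
\item Every power series solution of \eqref{eq:chain} has the form $\sum g_i(\lambda)u_i(\lambda)$ with $g_i\in\C[[\lambda]]$. If the solution is a polynomial of degree $\le d-1$, then $g_i$ is a polynomial of degree $\le d-\vv_i$. In particular, $g_i=0$ for $\vv_i>d$.
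\item The $u_{i1}$ form a basis of $\Ker R_a^*$. If $b$ is regular, the $u_{i\vv_i}$ form a basis of $\Ker R_b^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The vertical blocks give a system whose coefficients are part of a basis of $V^*$. It is a basis of solutions over the field of Laurent series. The coordinates of $\sum g_iu_i$ along $u_{i1}$ and $u_{i\vv_i}$ are $g_i$ and $\lambda^{\vv_i-1}g_i$, which proves the second property for this system. Any other system is obtained from it by a matrix $(g_{ij})$ with $\deg g_{ij}\le\vv_i-\vv_j$. This matrix is block triangular with constant invertible diagonal blocks, so its inverse has the same shape. Therefore the span of the coefficients and the second property are preserved. The third property follows from the first by counting dimensions.
\end{proof}

Let $T_d(a,b)$ be the operator $u\mapsto(R_a+\lambda R_b)^*u$ on polynomials of degree $<d$. Its kernel has dimension $\sum\max(d+1-\vv_i,0)$. Since $\vv_i\le n$, the vertical indices are determined by the ranks of $T_1,\dots,T_n$.

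\begin{definition}
A pair $(a,b)$ is \emph{generic} if $a$ and $b$ are regular and each of $T_1(a,b),\dots,T_n(a,b)$ has the largest possible rank. The vertical indices of a generic pair are the \emph{vertical indices of $\rho$}.
\end{definition}

These are the same numbers as in \cite{BIK}, and from now on $\vv_i$ denotes them. The set of generic pairs is Zariski open and symmetric in $a,b$. Multiplying together one suitable minor of each of $R_a,R_b,T_1,\dots,T_n$, we see that its complement lies in a hypersurface of degree at most $3n^3$.

Recall that a nonzero $f\in S$ is a \emph{semi-invariant} if $\g f\subset\C f$. It is \emph{proper} if it is not an invariant. The semi-invariants span a subalgebra of $S$, the \emph{algebra of semi-invariants}. We call a graded algebra \emph{polynomial} if it is freely generated by homogeneous elements.

\begin{theorem}[Bolsinov--Izosimov--Kozlov {\cite[Section~5]{BIK}}]\label{T:BIK}
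Let $f_1,\dots,f_q\in S^\g$ be algebraically independent homogeneous invariants, ordered by degree. Then $\deg f_i\ge\vv_i$. Moreover:
\begin{enumerate}
\item We have $\deg f_i=\vv_i$ for all $i$ if and only if $df_1,\dots,df_q$ are linearly independent outside a set of codimension $\ge2$. In this case the $f_i$ freely generate $S^\g$.
\item If $\rho$ has no proper semi-invariants and the $f_i$ freely generate $S^\g$, then $\deg f_i=\vv_i$ for all $i$.
\end{enumerate}
\end{theorem}

Proper semi-invariants can always be removed by changing the Lie algebra. Choose a basis $\xi_1,\xi_2,\dots$ of $\g$. Let $\g_0\subset\gl(V)$ be the Lie algebra generated by $\rho([\g,\g])$ and the nilpotent parts of the operators $\rho(\xi_j)$. The next statement is a version of the well-known truncation (cf.\ \cite{OVdB,JS}). For the facts on algebraic Lie algebras used in the proof we refer to \cite{TY}.

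\begin{proposition}\label{P:trunc}
\begin{enumerate}
\item The algebra of semi-invariants of $\rho$ is $S^{\g_0}$, and $\g_0$ has no proper semi-invariants.
\item If $\rho$ has no proper semi-invariants, then $S^\g$ has transcendence degree $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
On each homogeneous component of $S^{[\g,\g]}$ the $\xi_j$ act by commuting operators. The span of their common eigenvectors is the common kernel of their nilpotent parts. Since the Jordan decomposition on $S$ is induced from that on $V$, this proves the first assertion.

The derived algebra $[\g,\g]$ is the sum of a Levi subalgebra and an ideal acting nilpotently. Hence $\g_0$ is generated by nilpotent operators. It is therefore the Lie algebra of a connected algebraic group without nontrivial characters, and has no proper semi-invariants. The numerator and denominator of a rational invariant of this group are then invariants. By Rosenlicht's theorem, for generic $x$ the space $\g_0x$ is the common kernel of the differentials of the elements of $S^{\g_0}$.

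Now let $\rho$ have no proper semi-invariants, and let $\hat\g\supset\g_0$ be the algebraic hull of $\rho(\g)$. Then $S^{\hat\g}=S^\g=S^{\g_0}$. So for generic $x$ we have $\hat\g x=\g_0x$, that is, $\hat\g=\g_0+\hat\g_x$, where $\hat\g_x$ is the stabilizer. Decompose the commutative algebraic Lie algebra $\hat\g/\rho([\g,\g])$ into its toral and nilpotent parts $\mathfrak t\oplus\mathfrak u$. The image of $\g_0$ lies in $\mathfrak u$. Thus the image of $\hat\g_x$ projects onto $\mathfrak t$ and, being algebraic, contains $\mathfrak t$. The image of $\g$ projects onto $\mathfrak u$ by the minimality of $\hat\g$. Therefore $\hat\g=\rho(\g)+\hat\g_x$ and $\g x=\g_0x$, which proves the second statement.
\end{proof}

\section{Kronecker polynomials of a representation}\label{S:constr}

In this section we construct the polynomials $P_1,\dots,P_q$. The representation $\rho$ is arbitrary.

Fix a generic pair $(a,b)$ and a system of Kronecker chains $u_i$ for it. Choose local invariants $F_1,\dots,F_q$ at $a$ with $dF_i(a)=u_{i1}$, and expand them:
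\[
F_i(a+x)=F_i(a)+F_{i1}(x)+F_{i2}(x)+\dots,
\]
where $F_{im}$ is a homogeneous polynomial of degree $m$. We call the $F_{im}$ with $1\le m\le\vv_i$ the \emph{basic shifts}. Those with $m<\vv_i$ are the \emph{lower shifts}, and the $F_{i\vv_i}$ are the \emph{top shifts}. Let $K_m\subset K(a,b)$ be the span of all $u_{jl}$ with $l\le m$, so that $K_0=0$.

\begin{lemma}\label{L:shifts}
For $m\le\vv_i$ we have $dF_{im}(b)\equiv u_{im}\pmod{K_{m-1}}$. For all $x$ near $b$, the differentials at $x$ of the basic shifts form a basis of $K(a,x)$.
\end{lemma}

\begin{proof}
The series $dF_i(a+\lambda b)=\sum_m\lambda^{m-1}dF_{im}(b)$ solves \eqref{eq:chain} and has constant term $u_{i1}$. By Proposition~\ref{P:chains} it equals $u_i(\lambda)+\lambda\sum_j g_{ij}(\lambda)u_j(\lambda)$ for some power series $g_{ij}$. Comparing coefficients gives the congruence. So the differentials of the basic shifts are independent at $b$, and hence at nearby points $x$. For such $x$ the pair $(a,x)$ is generic, and the same expansion shows that the differentials lie in $K(a,x)$. This space has dimension $\vtot$, which is the number of basic shifts.
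\end{proof}

Consequently, the equations
\begin{equation}\label{eq:X}
F_{im}(x)=F_{im}(b),\qquad i=1,\dots,q,\quad 1\le m<\vv_i,
\end{equation}
define a germ $X$ of a submanifold at $b$. Its conormal space $L$ at $b$ is spanned by the differentials of the lower shifts.

\begin{proposition}\label{P:normal}
We have $K(a,b)=L\oplus\Ker R_b^*$. For each $i$ there is a unique local invariant $I_i$ at $b$ which coincides with $F_{i\vv_i}$ on $X$. It satisfies
\begin{equation}\label{eq:dI}
dI_i(b)-u_{i\vv_i}\in\spn\{u_{j\vv_j}\mid \vv_j<\vv_i\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:shifts} and induction on $m$, the covectors
\begin{equation}\label{eq:basis}
dF_{jl}(b)\quad(l\le m,\ l<\vv_j)\qquad\text{and}\qquad u_{j\vv_j}\quad(\vv_j\le m)
\end{equation}
form a basis of $K_m$. For large $m$ this gives the direct sum decomposition.

Let $H=(H_1,\dots,H_q)$ be local invariants at $b$ with independent differentials. For $x$ near $b$ we have $dH_j(x)\in\Ker R_x^*\subset K(a,x)$. By Lemma~\ref{L:shifts}, the $H_j$ are therefore functions of the basic shifts. By the direct sum decomposition, the lower shifts together with the $H_j$ are $\vtot$ functions with independent differentials at $b$. The inverse function theorem now shows that
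\[
F_{i\vv_i}=\Phi_i(\text{lower shifts},\,H)
\]
for some holomorphic germs $\Phi_i$. Replacing the lower shifts by their values at $b$, we obtain the required invariant $I_i$. It is unique because every local invariant is a function of $H$, and $H|_X$ is a submersion.

Finally, $dI_i(b)$ is the projection of $dF_{i\vv_i}(b)$ to $\Ker R_b^*$ along $L$. Since $dF_{i\vv_i}(b)-u_{i\vv_i}\in K_{\vv_i-1}$, formula \eqref{eq:dI} follows from \eqref{eq:basis} with $m=\vv_i-1$.
\end{proof}

\begin{definition}
The \emph{Kronecker polynomial} $P_i(x)$ is the homogeneous component of degree $\vv_i$ in the Taylor expansion of $I_i(b+x)$.
\end{definition}

The $P_i$ depend on the choice of $a$, $b$, the chains and the $F_i$. Everything below holds for every such choice.

\begin{proposition}\label{P:indep}
The Kronecker polynomials $P_1,\dots,P_q$ are algebraically independent.
\end{proposition}

\begin{proof}
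The reversed chains $\lambda^{\vv_i-1}u_i(1/\lambda)$ form a system of Kronecker chains for the pair $(b,a)$. By \eqref{eq:dI}, after adding to each of them a linear combination of shorter ones, we may assume that their constant terms are the $dI_i(b)$. Then the $P_i$ are the top shifts of the $I_i$ for the pair $(b,a)$. By Lemma~\ref{L:shifts} their differentials at $a$ are independent.
\end{proof}

\begin{remark}
In the coadjoint case the $F_{im}$ generate the Mishchenko--Fomenko algebra of shifts, in the form due to A.~Brailov, and their relation to Kronecker chains is well known \cite{BZ,Vor}. Extending a function from a submanifold along the orbits is the basic step of the method of moving frames \cite{FO,BPP}. The invariants obtained by that method are in general not polynomial, even when polynomial generators exist. The point of our construction is the particular choice \eqref{eq:X} of the submanifold, and of the functions to be extended.
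\end{remark}

\section{Free generators of the algebra of invariants}\label{S:main}

We can now state the main result.

\begin{theorem}[A universal formula for free generators]\label{T:main}
Let $\rho:\g\to\gl(V)$ be any representation, and let $P_1,\dots,P_q$ be its Kronecker polynomials.
\begin{enumerate}
\item Let $d\ge1$, and let $k$ be the number of vertical indices not exceeding $d$. Then $\rho$ has algebraically independent homogeneous invariants of degrees $\vv_1,\dots,\vv_k$ if and only if $P_1,\dots,P_k$ are invariants.
\item Assume that $\rho$ has no proper semi-invariants. Then $S^\g$ is a polynomial algebra if and only if $P_1,\dots,P_q$ are invariants. In this case $S^\g=\C[P_1,\dots,P_q]$.
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{P:trunc}, this gives the following.

\begin{corollary}\label{C:semi}
For an arbitrary representation $\rho$, the algebra of semi-invariants is polynomial if and only if the Kronecker polynomials of $\g_0$ are $\g_0$-invariant. In this case they freely generate it.
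\end{corollary}

The proof rests on two lemmas. In both of them $d$ and $k$ are as in the theorem, and $f_1,\dots,f_k$ are algebraically independent homogeneous invariants with $\deg f_j=\vv_j$.

\begin{lemma}\label{L:adapted}
The covectors $df_1(a),\dots,df_k(a)$ are linearly independent, and
\[
df_j(a)\in\spn\{u_{i1}\mid\vv_i\le\vv_j\}.
\]
\end{lemma}

\begin{proof}
The polynomial $df_j(a+\lambda b)$ solves \eqref{eq:chain} and has degree $\le\vv_j-1$. So it equals $\sum_{i\le k}g_{ji}(\lambda)u_i(\lambda)$ with $\deg g_{ji}\le\vv_j-\vv_i$, which proves the inclusion. The $k\times k$ matrix $(g_{ji})$ is block triangular with constant diagonal blocks, so its determinant is a constant $c$. For the form $\Omega=df_1\wedge\dots\wedge df_k$ we get
\[
\Omega(a+\lambda b)=c\,u_1(\lambda)\wedge\dots\wedge u_k(\lambda).
\]
Suppose that $\Omega(a)=0$. Then $c=0$, so $\Omega$ vanishes on the line $a+\lambda b$, and $\Omega(b)=0$ by homogeneity. The same argument applies to every generic pair $(a,x)$. Thus $\Omega$ vanishes near $b$, contrary to the independence of the $f_j$.
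\end{proof}

Let $\mathcal A_m\subset S$ be the subalgebra generated by the basic shifts of degree $\le m$.

\begin{lemma}\label{L:key}
For each $i\le k$ there are constants $J_{ij}$ such that
\begin{equation}\label{eq:key}
F_{i\vv_i}=\sum_{j:\ \vv_j=\vv_i}J_{ij}f_j+Q_i,\qquad Q_i\in\mathcal A_{\vv_i-1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $G_j=f_j$ for $j\le k$ and $G_j=F_j$ for $j>k$. By Lemma~\ref{L:adapted}, the $dG_j(a)$ form a basis of $\Ker R_a^*$ which is related to the basis $dF_i(a)=u_{i1}$ by a block triangular matrix. Hence $F_i=\varphi_i(G_1,\dots,G_q)$ near $a$, and the Jacobian matrix $J=(\partial\varphi_i/\partial G_j)$ at the point $G(a)$ is invertible, with
\begin{equation}\label{eq:tri}
J_{ij}=0\quad\text{for }\vv_j>\vv_i .
\end{equation}

Let $G_{jm}$ be the homogeneous components of $G_j(a+x)$, and let $\mathcal B_m$ be the algebra generated by the $G_{jl}$ with $l\le m$. If $\vv_j<m\le d$, then $G_j$ is a polynomial of degree less than $m$, and so $G_{jm}=0$. Substituting the expansions of the $G_j$ into the Taylor series of $\varphi_i$, we obtain for $m\le d$
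\begin{equation}\label{eq:chainrule}
F_{im}-\sum_{j:\ \vv_j\ge m}J_{ij}G_{jm}\ \in\ \mathcal B_{m-1}.
\end{equation}
By \eqref{eq:tri}, the submatrix $(J_{ij})_{\vv_i,\vv_j\ge m}$ is invertible. So the relations \eqref{eq:chainrule} with $\vv_i\ge m$ can be solved for the $G_{jm}$ with $\vv_j\ge m$. By induction on $m$ this gives $\mathcal A_m=\mathcal B_m$ for all $m\le d$.

Now take $i\le k$ and $m=\vv_i$ in \eqref{eq:chainrule}. By \eqref{eq:tri}, only the indices $j$ with $\vv_j=\vv_i$ contribute. For them $G_{jm}=f_j$, because $f_j$ is homogeneous of degree $m$. This is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In the first statement, sufficiency follows from Proposition~\ref{P:indep}. Conversely, let $f_1,\dots,f_k$ be as above. We show by induction on $\vv_i$ that, for $i\le k$, the germ $I_i$ is a polynomial invariant of degree at most $\vv_i$.

The polynomial $Q_i$ in \eqref{eq:key} is homogeneous of degree $\vv_i$. So it can be written as a polynomial in the lower shifts and the top shifts $F_{j\vv_j}$ with $\vv_j<\vv_i$, of weighted degree $\vv_i$, where $F_{jl}$ has weight $l$. In this expression replace each lower shift by its value at $b$, and each top shift $F_{j\vv_j}$ by $I_j$. By the induction hypothesis, the result $\bar Q_i$ is a polynomial invariant of degree at most $\vv_i$. By construction, $\bar Q_i=Q_i$ on $X$. Thus the invariant $\sum_{\vv_j=\vv_i}J_{ij}f_j+\bar Q_i$ coincides with $F_{i\vv_i}$ on $X$. By the uniqueness in Proposition~\ref{P:normal}, it is $I_i$. This completes the induction.

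Since $\deg I_i\le\vv_i$, the polynomials $I_i(b+x)$ and $I_i(x)$ have the same component of degree $\vv_i$. So $P_i$ is a homogeneous component of an invariant, and is therefore an invariant.

We turn to the second statement. If $S^\g$ is polynomial, it has $q$ generators by Proposition~\ref{P:trunc}, and their degrees are $\vv_1,\dots,\vv_q$ by Theorem~\ref{T:BIK}. So all $P_i$ are invariants by the first statement. Conversely, if all $P_i$ are invariants, then they freely generate $S^\g$ by Proposition~\ref{P:indep} and Theorem~\ref{T:BIK}.
\end{proof}

\section{Recognition of polynomiality in polynomial time}\label{S:alg}

In this section we make Theorem~\ref{T:main} effective. A \emph{straight-line program} is a sequence of additions, subtractions and multiplications which starts from variables and constants. Its \emph{length} is the number of operations.

\begin{theorem}[On the complexity of the polynomiality problem]\label{T:alg}
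There is a randomized algorithm which takes a basis of a Lie algebra $\g\subset\gl(n,\C)$ and, with probability of error at most $1/3$,
\begin{enumerate}
\item decides whether the algebra of semi-invariants of $\g$ in $\C[x_1,\dots,x_n]$ is polynomial;
\item if it is, outputs a straight-line program computing its free homogeneous generators.
\end{enumerate}
The algorithm performs $n^{O(1)}$ arithmetic operations and comparisons with zero. If the matrices have rational entries, it runs in time polynomial in the bit size of the input. In particular, the problem belongs to $\mathsf{BPP}$.
\end{theorem}

If there are no proper semi-invariants, for example if $\g$ is semisimple, the theorem is a statement about the algebra of invariants. Taking the coadjoint representation, we get the following.

\begin{corollary}
Polynomiality of the Poisson semi-centre of a Lie algebra given by rational structure constants is decidable in randomized polynomial time.
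\end{corollary}

\begin{corollary}\label{C:VP}
There are absolute constants $c_1,c_2$ with the following property. Whenever the algebra of semi-invariants of an $n$-dimensional representation is polynomial, it has free generators computed by a straight-line program of length at most $c_1n^{c_2}$.
\end{corollary}

\begin{remark}
Mulmuley \cite{Mul} conjectured that generators of algebras of invariants always admit encodings of polynomial size. This was refuted in \cite{GIM} under standard complexity assumptions, already for $\mathrm{SL}(n)$. Corollary~\ref{C:VP} shows that small programs do exist whenever a semisimple group has a free algebra of invariants. For such representations, Theorem~\ref{T:alg} also places null cone membership and orbit closure intersection in $\mathsf{BPP}$, since both are decided by the values of the generators.
\end{remark}

We use two standard facts (see \cite{BCS}). Given a program of length $\ell$, one can construct a program of length $O(d^2\ell)$ for the homogeneous components of degree $\le d$ of its outputs. One can also construct a program of length $O(\ell)$ for their derivatives in any given direction. The following lemma is the usual iteration argument, used for instance in \cite{Kal}.

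\begin{lemma}\label{L:implicit}
Let $H:\C^n\times\C^p\to\C^p$ be computed by a program of length $\ell$. Assume that $H(0,0)=0$ and that $D=\frac{\partial H}{\partial z}(0,0)$ is invertible. Let $z(y)$ be the germ with $H(y,z(y))=0$ and $z(0)=0$. Given $D^{-1}$, one can write down a program of length $O(d(\ell+p^2))$ which computes $z(y)$ modulo terms of degree $>d$.
\end{lemma}

\begin{proof}
Put $z_0=0$ and $z_{s+1}=z_s-D^{-1}H(y,z_s)$. The map $z\mapsto z-D^{-1}H(y,z)$ fixes $z(y)$, and its derivative in $z$ vanishes at the origin. So each step raises the order of vanishing of $z_s-z(y)$ by at least one, and $z_d$ is as required. Each step adds $O(\ell+p^2)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:alg}]
The algorithm has five steps.

\emph{Step 1. Truncation.} The semisimple part of a matrix $A$ is obtained in $\lceil\log_2n\rceil$ steps of Chevalley's iteration $A\mapsto A-\phi(A)\phi'(A)^{-1}$, where $\phi$ is the square-free part of the characteristic polynomial of the initial matrix. So we can find generators of $\g_0$, and then a basis, by adjoining commutators at most $n^2$ times. We replace $\g$ by $\g_0$.

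\emph{Step 2. Chains.} Choose the coordinates of $a$ and $b$ at random from $\{1,\dots,100n^3\}$. By the Schwartz--Zippel lemma \cite{Schwartz}, the pair is generic with probability at least $0.97$. We assume that it is. (Otherwise some choice below may be impossible, in which case the algorithm stops with an arbitrary answer.) For $d=1,\dots,n$ in turn, select elements of $\Ker T_d(a,b)$ whose constant terms complete those already selected to a basis of $\{u(0)\mid u\in\Ker T_d(a,b)\}$. By Proposition~\ref{P:chains}, this produces the $\vv_i$ and a system of Kronecker chains.

\emph{Step 3. Shifts.} Choose $\eta_1,\dots,\eta_r\in\g$ such that the $\eta_ja$ form a basis of $\g a$, and $e_1,\dots,e_q\in V$ with $\langle u_{i1},e_j\rangle=\delta_{ij}$. The equation
\begin{equation}\label{eq:first}
\exp\Bigl(\sum s_j\eta_j\Bigr)\Bigl(a+\sum t_ie_i\Bigr)=a+y
\end{equation}
determines $s$ and $t$ as functions of $y$ near $0$. The level sets of $t$ are $r$-dimensional pieces of orbits. Hence $F_i(a+y)=t_i(y)$ are local invariants, and $dF_i(a)=u_{i1}$. Replacing the exponential by its Taylor polynomial of degree $n$ does not change the solution in degrees $\le n$. Lemma~\ref{L:implicit}, followed by extraction of homogeneous components, gives a program of length $n^{O(1)}$ for all basic shifts.

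\emph{Step 4. Kronecker polynomials.} Let $p=\vtot-q$ be the number of lower shifts. Since $L\cap\Ker R_b^*=0$, the $p$ linear forms $\xi\mapsto\langle dF_{im}(b),\xi b\rangle$, $m<\vv_i$, are independent. Choose $\zeta_1,\dots,\zeta_p\in\g$ on whose span they remain independent. Then the equations
\begin{equation}\label{eq:second}
F_{im}\Bigl(\exp\Bigl(\sum\sigma_l\zeta_l\Bigr)(b+y)\Bigr)=F_{im}(b),\qquad m<\vv_i,
\end{equation}
determine $\sigma$ as a function of $y$ near $0$. They say that the point in parentheses lies on $X$. Since $I_i$ is a local invariant,
\begin{equation}\label{eq:formula}
I_i(b+y)=F_{i\vv_i}\Bigl(\exp\Bigl(\sum\sigma_l(y)\zeta_l\Bigr)(b+y)\Bigr).
\end{equation}
We truncate the exponential again, apply Lemma~\ref{L:implicit} to \eqref{eq:second}, and extract the component of degree $\vv_i$ of \eqref{eq:formula}. The result is a program for $P_1,\dots,P_q$. As the lemma has been applied only twice, its length is $n^{O(1)}$.

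\emph{Step 5. Test.} Choose $x$ at random as in Step 2, and check whether $\langle dP_i(x),\xi x\rangle=0$ for all $i$ and all basis elements $\xi$ of $\g$. These are polynomials in $x$ of degree at most $n$. So if some $P_i$ is not invariant, this is detected with probability at least $0.99$. By Corollary~\ref{C:semi}, the outcome of the test decides polynomiality, and in the positive case the $P_i$ are free generators.

All choices above are made by Gaussian elimination, so the total number of operations and comparisons is $n^{O(1)}$. For rational input we do not write out the intermediate numbers. Instead we store each of them as a quotient of two integers given by straight-line programs. Whether such an integer is zero can be tested in randomized polynomial time, with exponentially small error, by reduction modulo a random integer \cite{IM}. This gives the bound on the bit complexity.
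\end{proof}

\section{A numerical criterion for semisimple Lie algebras}\label{S:ST}

In this section we show that for semisimple $\g$ polynomiality can be read off from the stabilizers. Allowing $x$ to vary, we regard $R_x^*$ as a map of graded $S$-modules and consider the exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow N\longrightarrow S\otimes V^*\xrightarrow{\ R^*\ }S\otimes\g^*\longrightarrow C\longrightarrow0,
\end{equation}
where $V^*$ has degree $1$ and $\g^*$ has degree $0$. The module $N$ consists of the polynomial $1$-forms vanishing on the orbits. The fibre of $C$ at $x$ is dual to the stabilizer of $x$, so we call $C$ the \emph{stabilizer module}.

Let $\g$ be semisimple, with Cartan subalgebra $\mathfrak t$. For a finitely generated graded $S$-module $M$ with a compatible $\g$-action, the numerator of its equivariant Hilbert series is
\[
\mathcal K_M(h,\xi)=\det\nolimits_{V^*}\bigl(1-e^he^{\xi}\bigr)\cdot\sum_de^{dh}\tr_{M_d}e^{\xi},\qquad h\in\C,\quad\xi\in\mathfrak t .
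\]
It is a finite sum of exponentials and is additive in exact sequences. By Weyl group invariance, the quadratic term of the Taylor series of $\mathcal K_C$ at the origin has the form
\[
\tfrac12\bigl(\kappa_0h^2+\kappa_1(\xi)\bigr),
\]
where $\kappa_0$ is a number and $\kappa_1$ is a quadratic form on $\mathfrak t$. If $M$ is supported in codimension $c$, then $\mathcal K_M$ vanishes to order $c$, and its term of degree $c$ is, up to the sign $(-1)^c$, the equivariant class (multidegree) of the cycle of $M$ \cite[Chapter~8]{MS}. So $\kappa_0$ and $\kappa_1$ depend only on the behaviour of $C$ in codimension $\le2$.

\begin{theorem}[A criterion of Shephard--Todd type]\label{T:ST}
Let $\rho:\g\to\gl(V)$ be any representation of a semisimple Lie algebra. Then $\kappa_0\le\sum\vv_i^2-\dim V$. The algebra $S^\g$ is polynomial if and only if
\begin{equation}\label{eq:ST}
\kappa_0=\sum_{i=1}^q\vv_i^2-\dim V\qquad\text{and}\qquad\kappa_1(\xi)=\tr(\ad\xi)^2-\tr\rho(\xi)^2 .
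\end{equation}
\end{theorem}

The statement is most transparent when $C$ is supported in codimension $\ge2$. In that case a generic pencil has only vertical blocks, so $\vtot=\dim V$, and we obtain the following.

\begin{corollary}\label{C:ST}
Let $\g$ be semisimple. Assume that the generic stabilizer is zero and that $\operatorname{codim}\Sing\ge2$. Let $Z$ be the sum of the codimension two components of $\Sing$, each taken with multiplicity equal to the length of $C$ at its generic point. Then
\[
\deg Z\le\sum_{i=1}^q\binom{\vv_i}2 ,
\]
and $S^\g$ is polynomial if and only if the equivariant class of $Z$ is
\[
[Z]=\sum_{i=1}^q\binom{\vv_i}2\,h^2+\tfrac12\bigl(\tr(\ad\xi)^2-\tr\rho(\xi)^2\bigr).
\]
\end{corollary}

\begin{remark}
For a finite reflection group, the sum of the numbers $\deg f_i-1$ counts the reflections. For connected groups, the sum of the degrees of free generators is likewise governed by codimension one \cite{KL,JS,OVdB,BIK}. That first-order identity holds for the vertical indices of \emph{every} representation, so it cannot serve as a criterion. Theorem~\ref{T:ST} says that the identity of the next order does.
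\end{remark}

We need a lemma which is valid for all Lie algebras.

\begin{lemma}\label{L:basis}
A representation has $q$ algebraically independent homogeneous invariants $f_i$ of degrees $\vv_i$ if and only if the $S$-module $N$ has a basis of homogeneous $\g$-invariant forms. In this case the $df_i$ form such a basis.
\end{lemma}

\begin{proof}
Given the $f_i$, every element of $N$ is a combination of the $df_i$ with rational coefficients. By Theorem~\ref{T:BIK} the coefficients are regular outside a set of codimension two, and hence are polynomials.

Conversely, let $\omega_1,\dots,\omega_q$ be an invariant basis, with $\omega_i$ homogeneous of degree $w_i\ge1$. Any basis of $N$ is pointwise independent outside a set of codimension two. Indeed, otherwise some irreducible polynomial $g$ would divide a combination $\sum g_i\omega_i$ without dividing all the $g_i$, and the quotient would be an element of $N$ outside the span of the basis.

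For the vector field of $\xi\in\g$ we have $\iota_\xi d\omega_i=\mathcal L_\xi\omega_i-d\iota_\xi\omega_i=0$. Hence $d\omega_i=\sum_{j<l}g_{ijl}\,\omega_j\wedge\omega_l$, and the $g_{ijl}$ are polynomials by the preceding paragraph. Let $E$ be the Euler vector field. The functions $f_i=\iota_E\omega_i$ are invariants of degrees $w_i$, and Cartan's formula gives
\[
w_i\omega_i=df_i+\sum_{j<l}g_{ijl}\,(f_j\omega_l-f_l\omega_j).
\]
So $df_i\equiv w_i\omega_i$ modulo $S_+N$, where $S_+$ is the ideal of the origin. By Nakayama's lemma the $df_i$ form a basis of $N$. They are thus independent outside a set of codimension two, and Theorem~\ref{T:BIK} shows that the degrees of the $f_i$ are the $\vv_i$.
\end{proof}

We also use the following extension of Horrocks' criterion, due to Abe and Yoshinaga \cite{AY}: \emph{a reflexive sheaf on $\mathbb P^m$, $m\ge3$, is a direct sum of line bundles if its restriction to some hyperplane is.} The part of the next proof that concerns the plane is the argument behind the Elencwajg--Forster inequality for $c_2$ \cite{EF}. We include it for completeness.

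\begin{proof}[Proof of Theorem \ref{T:ST}]
Adding a trivial summand to $V$ changes neither side of \eqref{eq:ST}, so we may assume that $n\ge3$. By \eqref{eq:seq}, twice the quadratic term of $\mathcal K_N$ equals
\begin{equation}\label{eq:KN}
(\kappa_0+n)h^2+\kappa_1(\xi)+\tr\rho(\xi)^2-\tr(\ad\xi)^2 .
\end{equation}
If $S^\g$ is polynomial, then $\mathcal K_N=\sum e^{\vv_ih}$ by Theorem~\ref{T:BIK} and Lemma~\ref{L:basis}. Comparing with \eqref{eq:KN}, we get \eqref{eq:ST}.

We now prove the inequality. Let $\mathcal N$ be the sheaf on $\mathbb P(V)$ defined by $N$, and take a generic flag of linear subspaces of $\mathbb P(V)$. A generic hyperplane contains no associated point of a given coherent sheaf, so the sheaf version of \eqref{eq:seq} stays exact on each member of the flag. In particular, the restrictions of $\mathcal N$ are kernels of maps of vector bundles, and hence are reflexive. On the line $\ell$ of the flag we have $\mathcal N|_\ell=\bigoplus\mathcal O(-\vv_i)$ by Proposition~\ref{P:chains}. On the plane $\Pi$ of the flag, $\mathcal E=\mathcal N|_\Pi$ is a vector bundle. Put
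\[
\mathcal E_0=\bigoplus\mathcal O_\Pi(-\vv_i),\qquad\delta(d)=h^0(\mathcal E_0(d))-h^0(\mathcal E(d)).
\]
Then $\delta(d)=0$ for $d\le0$. The sequence $0\to\mathcal E(d-1)\to\mathcal E(d)\to\mathcal E(d)|_\ell\to0$ shows that $\delta(d)-\delta(d-1)$ is the dimension of the cokernel of the restriction map
\begin{equation}\label{eq:res}
H^0(\mathcal E(d))\longrightarrow H^0(\mathcal E(d)|_\ell).
\end{equation}

The Hilbert polynomials of $\mathcal N|_\ell$ and $\mathcal E$ are those of the series $\mathcal K_N(h,0)/(1-e^h)^2$ and $\mathcal K_N(h,0)/(1-e^h)^3$ in the variable $e^h$. From the first of these we get
\[
\mathcal K_N(h,0)-\sum e^{\vv_ih}=ch^2+O(h^3),
\]
where $2c=\kappa_0+n-\sum\vv_i^2$ by \eqref{eq:KN}. From the second we get $\delta(d)=-c$ for large $d$. Hence $c\le0$, which is the required inequality. Moreover, $c=0$ only if all the maps \eqref{eq:res} are surjective.

Finally, assume \eqref{eq:ST}. Then $c=0$, so an isomorphism $\mathcal E_0|_\ell\to\mathcal E|_\ell$ lifts to a map $\mathcal E_0\to\mathcal E$. The determinant of this map is a nonzero section of a line bundle of degree zero, and therefore $\mathcal E\cong\mathcal E_0$. Applying the Abe--Yoshinaga theorem along the flag, we find that $\mathcal N$ is a direct sum of line bundles. Since $N$ is the kernel of a map of free modules, $N=\bigoplus_dH^0(\mathcal N(d))$, and so $N$ is free.

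By complete reducibility, $S_+N$ has a graded $\g$-stable complement $W$ in $N$, and then $N=S\otimes W$. Thus $\mathcal K_N(0,\xi)=\tr_We^\xi$. Comparing this with \eqref{eq:KN} and using the second equality in \eqref{eq:ST}, we obtain $\tr_W\xi^2=0$ for all $\xi\in\mathfrak t$. The weights of $W$ are real on the span of the coroots over $\mathbb R$, so they all vanish, and $W$ is a trivial module. Hence $N$ has an invariant homogeneous basis. By Lemma~\ref{L:basis} and Theorem~\ref{T:BIK}, the algebra $S^\g$ is polynomial.
\end{proof}

\section{Examples}\label{S:ex}

In this section we illustrate the two criteria and show where their limits lie. We begin with the numerical one.

\begin{example}
Let $\mathrm{sl}(m)$, $m\ge2$, act on $\Mat_{m\times(m+1)}$ by left multiplication. There are $m+1$ vertical indices, all equal to $m$ \cite[Section~6]{BIK}. The singular set consists of the matrices of rank $<m$. It has codimension two, and by the Porteous formula its class is $\binom{m+1}2h^2+\frac12\tr\xi^2$. The stabilizer of its generic point has dimension $m-1$, so its multiplicity in $Z$ is at least $m-1$. Since $(m-1)\binom{m+1}2=(m+1)\binom m2$, the inequality of Corollary~\ref{C:ST} forces the multiplicity to be exactly $m-1$. Furthermore,
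\[
\tr(\ad\xi)^2-\tr\rho(\xi)^2=(2m-(m+1))\tr\xi^2=(m-1)\tr\xi^2 .
\]
So the criterion is satisfied, and we recover the classical fact that this algebra of invariants is polynomial without exhibiting a single invariant.
\end{example}

Next we compute the Kronecker polynomials for two representations of the two-dimensional commutative Lie algebra on $\C^6$. Both act by nilpotent operators and so have no proper semi-invariants. We use the coordinates $x_0,x_1,x_2,y_0,y_1,y_2$, and put $D_x=x_0\partial_{x_1}+x_1\partial_{x_2}$ and $D_y=y_0\partial_{y_1}+y_1\partial_{y_2}$.

\begin{example}\label{E:yes}
Let $\g$ be spanned by $D_x$ and $D_y$. It suffices to consider the first factor. For $a=(1,0,0)$ and $b=(0,1,0)$ the chains are $dx_0$ and $dx_2-\lambda\,dx_1$. Take $F_1=x_0$ and $F_2=x_2-x_1^2/(2x_0)$. Then $F_{21}=x_2$ and $F_{22}=-x_1^2/2$, so $X=\{x_2=0\}$. The invariant which equals $-x_1^2/2$ on $X$ is $I_2=x_0x_2-x_1^2/2$, and $P_2=I_2$. Thus the algebra of invariants on $\C^6$ is polynomial, and the vertical indices are $1,1,2,2$.
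\end{example}

\begin{example}\label{E:no}
Identify $\C^6$ with the space of pairs $x=x_0+x_1\varepsilon+x_2\varepsilon^2$, $y=y_0+y_1\varepsilon+y_2\varepsilon^2$, where $\varepsilon^3=0$. Let $\g$ be spanned by the multiplications by $\varepsilon$ and $\varepsilon^2$. The first of them corresponds to the vector field $D_x+D_y$. The module $N$ contains the forms
\[
dx_0,\quad dy_0,\quad x_0dy_1-y_0dx_1,\quad x_0dy_2-y_0dx_2+x_1dy_1-y_1dx_1 .
\]
They are independent outside $\Sing=\{x_0=y_0=0\}$, and hence form a basis of $N$. So the vertical indices are again $1,1,2,2$.

Take for $a$ the pair $(x,y)=(1,0)$, and for $b$ the pair $(0,1)$. The chains are $dx_0$, $dy_0$, $dy_1-\lambda\,dx_1$ and $dy_2-\lambda\,dx_2$. Writing $[\,\cdot\,]_j$ for the coefficient of $\varepsilon^j$, we may take $F=(x_0,\,y_0,\,[y/x]_1,\,[y/x]_2)$. The lower shifts are $y_1$ and $y_2$, and the top shifts of degree two are $-[xy]_1$ and $-[xy]_2$. Multiplication by $y_0/y$ moves a point along its orbit into $X=\{y_1=y_2=0\}$. Therefore
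\[
I_3=x_0y_1-x_1y_0,\qquad I_4=x_0y_2+x_1y_1-x_2y_0-x_0y_1^2/y_0 .
\]
We get $P_4=x_0y_2+x_1y_1-x_2y_0$, and $(D_x+D_y)P_4=2x_0y_1\ne0$. By Theorem~\ref{T:main}, the algebra of invariants is not polynomial.
\end{example}

In both examples the generic stabilizer is zero and $\Sing$ has codimension two, so a generic pencil consists of vertical blocks only. Thus the two representations have the same Jordan--Kronecker invariants, and their modules $N$ are free with generators of the same degrees. These data therefore do not determine whether the algebra of invariants is polynomial. In particular, Theorem~\ref{T:ST} does not extend as it stands to arbitrary Lie algebras.

We conclude by explaining the role of randomness in Theorem~\ref{T:alg}.

\begin{proposition}\label{P:hard}
Let $M(z)$ be an $m\times m$ matrix of linear forms in $z\in\C^l$. Let the commutative Lie algebra of pairs $(A,\beta)\in\Mat_{m\times3}\oplus\,\C^m$ act on triples $(z,w,Y)\in\C^l\oplus\C^3\oplus\Mat_{m\times3}$ by the operators
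\[
(z,w,Y)\mapsto(0,\,0,\,M(z)A+\beta w^\top).
\]
This representation has no proper semi-invariants, and its algebra of invariants is polynomial if and only if $\det M(z)\not\equiv0$.
\end{proposition}

\begin{proof}
The operators are nilpotent, so there are no proper semi-invariants. If $\det M\not\equiv0$, the generic orbits are the fibres of the projection to $(z,w)$, and the algebra of invariants is $\C[z,w]$.

Suppose that $\det M\equiv0$. Then $U=\Ker M^\top\subset\C[z]^m$ is a nonzero module. Let $U'\subset\C[w]^3$ be the module of syzygies of $w_1,w_2,w_3$. It has rank two and three minimal generators. The module $N$ is the direct sum of the free module spanned by $dz$ and $dw$ and the module
\[
\{B\in\Mat_{m\times3}(S)\mid M^\top B=0,\ Bw=0\}=U\otimes_\C U'\otimes_\C\C[Y].
\]
The latter has rank $2\operatorname{rk}U$ and needs at least $3\operatorname{rk}U$ generators. So $N$ is not free. By Proposition~\ref{P:trunc}, Theorem~\ref{T:BIK} and Lemma~\ref{L:basis}, the algebra of invariants is not polynomial.
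\end{proof}

Thus a deterministic version of Theorem~\ref{T:alg} would give a deterministic polynomial-time identity test for symbolic determinants. By \cite{KI}, such a test would imply circuit lower bounds.

\end{document}
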